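\documentclass[a4paper, oneside, reqno]{amsart}
\usepackage{amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:criterion}}
\newtheorem*{introB}{Theorem~\ref{thm:negative}}
\newtheorem*{introC}{Theorem~\ref{thm:compact}}
\newtheorem*{introD}{Theorem~\ref{thm:classes}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\vec}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\micro}{\widehat{\vec{w}}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\con}{con}
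\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Existence of microscopic weightings]{The existence of microscopic weightings on finite and compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The microscopic weighting of Roff and Willerton is the limit, as the scale tends to zero, of the weightings that compute magnitude. We give a necessary and sufficient condition for its existence on an arbitrary finite metric space, together with a way to compute it. On a finite space of negative type the condition reduces to finiteness of the maximal energy. We then prove the same equivalence for a large class of compact spaces. In particular, every nonempty compact subset of Euclidean space, of hyperbolic space, or of \(\ell_p^m\) with \(1<p<2\) admits a microscopic weighting. It is the unique energy maximizer in the weighting space, and the weightings and the magnitude function are analytic at scale zero. For \(p=1\) existence can fail, even for a set of strictly negative type. Finally, we show that the microscopic weighting of a Euclidean domain is supported on the boundary exactly when the dimension is odd, and that Meckes' conjectured formula for the derivative of magnitude at zero holds only for ellipsoids.
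\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about when a metric space has a \emph{microscopic weighting}. That invariant was introduced by Roff and Willerton \cite{RW}, who proved that it exists on every finite space satisfying certain nondegeneracy conditions. They also proposed a definition for compact subsets of Euclidean space and verified existence for the three-dimensional ball.

We extend their existence theorem in two directions. For finite spaces we remove all the hypotheses, obtaining a criterion that decides every case. For compact spaces we prove an existence theorem that covers all compact subsets of Euclidean space, with no assumption of smoothness or convexity. We first recall the definitions and what is known, and then describe the results. All metric spaces are nonempty.

\subsection{Microscopic weightings}

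Let \(X=\{x_1,\dots,x_n\}\) be a metric space with distance matrix \(D\), and let \(Z(t)\) be the matrix with entries \(\exp(-tD_{ij})\). Write \(\one\) for the vector of ones, and call \(\one^\T\vec v\) the \textbf{mass} of \(\vec v\). For small \(t>0\) the matrix \(Z(t)\) is invertible. The \textbf{weighting} at scale \(t\) is then \(\vec w(t)=Z(t)^{-1}\one\), and its mass \(\mu_X(t)\) is the value of Leinster's \textbf{magnitude function} \cite{Leinster}. The \textbf{microscopic weighting} is
\[\micro=\lim_{t\to0}\vec w(t),\]
provided the limit exists.

A \textbf{gauging} for \(D\) is a mass-one vector \(\vec v\) with \(D\vec v=c\one\) for some \(c\in\R\). The number \(c\) depends only on \(D\) and is called the \textbf{concentration}, \(\con(D)\). One puts \(\con(D)=\infty\) if there is no gauging; this happens exactly when \(D\vec u=\one\) for some mass-zero \(\vec u\) \cite[Theorem~2.7]{RW}. If \(\micro\) exists then it is a gauging, and \(X\) has the \textbf{one-point property} \(\lim_{t\to0}\mu_X(t)=1\) \cite[Theorem~3.1]{RW}.

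Write \(D^{\odot k}\) for the \(k\)th entrywise power of \(D\), with \(D^{\odot0}=\one\one^\T\). The main theorem of Roff and Willerton \cite[Theorem~3.7]{RW} assumes that
\begin{equation}\label{eq:RW}
\con(D)\neq0\quad\text{and}\quad D^{\odot2}\text{ is nondegenerate as a bilinear form on }\ker(D).
\end{equation}
It concludes that \(\micro\) exists if and only if \(\con(D)\ne\infty\), and gives a formula for it. Some hypothesis is needed: Kitamura (see \cite[Remark~3.3]{RW}) and Pendyala \cite[Theorem~3.3]{Pendyala} have found spaces of finite concentration with no microscopic weighting.

For a compact space \(Y\) of negative type, the role of concentration is played by the \textbf{maximal energy}
\[M(Y)=\sup\{I(\nu)\mid \nu(Y)=1\},\qquad I(\nu)=\iint d(x,y)\dd\nu(x)\dd\nu(y),\]
where \(\nu\) ranges over finite signed Borel measures. By uniform continuity of \(d\), finitely supported measures give the same supremum. When \(Y\) is finite, \(M(Y)=\con(D)\) \cite[Proposition~5.10]{RW}. Settling a conjecture from \cite{RW}, Pendyala \cite[Theorem~3.1]{Pendyala} proved that every compact space of negative type satisfies
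\begin{equation}\label{eq:pendyala}
\mu_Y'(0):=\lim_{t\to0}\frac{\mu_Y(t)-1}{t}=M(Y)\in[0,\infty].
\end{equation}
This describes the total mass of the weightings, but leaves open whether the weightings themselves converge.

\subsection{Outline of the paper}

In Section~\ref{sec:finite} we attach to a finite space an increasing sequence of subspaces \(R_1\subseteq R_2\subseteq\cdots\) of \(\R^n\), where \(R_k\) is computed by linear algebra from \(D,\dots,D^{\odot k}\). Finite concentration says that \(\one\notin R_1\). The later terms supply all the remaining obstructions.

\begin{introA}
Let \(X\) be any metric space with \(n\ge2\) points. The sequence \((R_k)\) stabilizes, at some \(k<n!\), at a hyperplane \(R\). The space \(X\) admits a microscopic weighting if and only if \(\one\notin R\), and then \(\micro\) is the unique mass-one vector orthogonal to \(R\).
\end{introA}

The first obstruction can occur at any stage (Proposition~\ref{prop:depth}). Under a condition much weaker than \eqref{eq:RW}, only the first stage matters and there is an explicit formula for \(\micro\) (Theorem~\ref{thm:regular}). Both theorems allow \(\con(D)=0\), a case asked about in \cite[Remark~3.12]{RW}. In Section~\ref{sec:negative} we deduce that the phenomena found by Kitamura and Pendyala cannot occur in negative type.

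\begin{introB}
For a finite metric space of negative type, the existence of a microscopic weighting, the one-point property, and finiteness of the concentration are equivalent.
\end{introB}

Section~\ref{sec:compact} concerns compact spaces. We say that a space of negative type is of \emph{uniformly negative type} if \(d+\varepsilon d^2\) is conditionally negative semi-definite for some \(\varepsilon>0\). Our principal result is the following.

\begin{introC}[abridged]
A compact space \(Y\) of uniformly negative type admits a microscopic weighting if and only if \(M(Y)<\infty\). In that case the weightings are given near \(t=0\) by a norm-convergent power series, whose constant term is the unique energy maximizer in the weighting space of \(Y\).
\end{introC}

The closest earlier result for infinite spaces is due to Gimperlein, Goffeng and Louca \cite{GGL}. Working on smooth manifolds, and under additional hypotheses on the distance function, they expand the operator with kernel \(e^{-td}\) in powers of \(t\) and obtain a partial description of the Taylor expansion of magnitude at zero. Our argument needs no smooth structure, and its hypotheses can be verified for arbitrary compact subsets of several standard spaces.

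\begin{introD}
Let \(Y\) be a compact subset of Euclidean space, of real hyperbolic space, of a real tree of finite total length, or of \(\ell_p^m\) with \(1<p<2\). Then \(Y\) is of uniformly negative type and \(M(Y)<\infty\). Hence \(Y\) admits a microscopic weighting.
\end{introD}

For finite subsets, existence is \cite[Theorem~4.11]{RW}, which applies to all finite spaces of strictly negative type. That theorem does not extend to compact spaces in the same generality: Theorem~\ref{thm:spiral} gives a compact subset of \(\ell_1^2\), of strictly negative type and finite maximal energy, whose weightings do not even converge as distributions.

In Section~\ref{sec:euclidean} we study the support of the microscopic weighting in Euclidean space and determine the convex sets for which a conjecture of Meckes holds. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:compact}.

\section{Microscopic weightings on finite metric spaces}\label{sec:finite}

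Throughout this section \(X\) has \(n\ge2\) points. We first prove the general criterion, and then identify a class of spaces on which it takes a simple form.

\subsection{Residues and a criterion for existence}

Write \(Z(t)=\sum_{j\ge0}A_jt^j\), so that \(A_j=(-1)^jD^{\odot j}/j!\). The next definition is a mass-zero variant of the Jordan chains used to invert analytic matrix functions; see, for example, Avrachenkov, Haviv and Howlett \cite{AHH}.

\begin{definition}
A \textbf{chain} of length \(k\ge1\) is a sequence of mass-zero vectors \(\vec u_0,\dots,\vec u_{k-1}\) such that \(\sum_{j<i}A_{i-j}\vec u_j=\vec0\) for \(1\le i<k\). Its \textbf{residue} is \(\sum_{j<k}A_{k-j}\vec u_j\). The residues of chains of length \(k\) form a subspace \(R_k\subseteq\R^n\).
\end{definition}

Since \(A_0\) annihilates mass-zero vectors, \(\vec r\in R_k\) if and only if there is a function \(\vec u(t)\), analytic at \(0\) and with mass-zero values, such that
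\begin{equation}\label{eq:chain}
Z(t)\vec u(t)=t^k\vec r+O(t^{k+1}).
\end{equation}
Multiplying by \(t\) shows that \(R_k\subseteq R_{k+1}\). Note that \(\one\in R_1\) if and only if \(\con(D)=\infty\).

\begin{theorem}\label{thm:criterion}
Let \(X\) be any metric space with \(n\ge2\) points. The sequence \((R_k)\) stabilizes, at some \(k<n!\), at a hyperplane \(R\). The space \(X\) admits a microscopic weighting if and only if \(\one\notin R\), and then \(\micro\) is the unique mass-one vector orthogonal to \(R\).
\end{theorem}

\begin{proof}
The function \(\det Z(t)\) is a linear combination of at most \(n!\) distinct exponentials, and it tends to \(1\) as \(t\to\infty\). By the Vandermonde determinant, it vanishes at \(0\) to order less than \(n!\). Since \(Z(0)\) is singular, \(Z(t)^{-1}\) has a pole at \(0\) of some order \(q\) with \(1\le q<n!\).

Write \(\vec w(t)=t^{-p}(\vec a+O(t))\) with \(p\in\mathbb Z\) and \(\vec a\neq\vec0\). The equation \(Z(t)\vec w(t)=\one\) gives \((\one^\T\vec a)\one+O(t)=t^p\one\). So either \(p=0\) and \(\one^\T\vec a=1\), or \(p>0\) and \(\one^\T\vec a=0\). Thus \(\micro\) exists if and only if \(\one\notin\vec a^\perp\), and then \(\micro=\vec a\). It remains to prove that \(R_k\subseteq\vec a^\perp\) for all \(k\), with equality for \(k=q\).

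If \eqref{eq:chain} holds, then
\[0=\one^\T\vec u(t)=\vec w(t)^\T Z(t)\vec u(t)=t^{k-p}\bigl(\vec a^\T\vec r+O(t)\bigr),\]
so \(\vec r\in\vec a^\perp\). Conversely, given \(\vec r\in\vec a^\perp\), put
\[\vec r(t)=\vec r-\frac{\vec w(t)^\T\vec r}{\vec w(t)^\T\vec a}\,\vec a,\qquad \vec u(t)=t^qZ(t)^{-1}\vec r(t).\]
Both functions are analytic at \(0\), and \(\vec r(t)=\vec r+O(t)\). Moreover \(\one^\T\vec u(t)=t^q\vec w(t)^\T\vec r(t)=0\). So \eqref{eq:chain} holds with \(k=q\).
\end{proof}

To apply the theorem, one computes \(R_1,R_2,\dots\) and stops on reaching dimension \(n-1\). No fixed number of the conditions \(\one\notin R_k\) suffices for all spaces. Like the examples of Kamiyama \cite{Kamiyama}, the spaces that show this consist of two homogeneous pieces.

\begin{prop}\label{prop:depth}
For each \(k\ge2\) there is a finite metric space with \(\one\in R_k\setminus R_{k-1}\).
\end{prop}

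\begin{proof}
Let \(r=2k+1\), let \(h\) be the Hamming distance on \(\{0,1\}^r\), and put \(d=f(h)\) with \(f(s)=s(2r+1-s)\). On \((0,r]\) the function \(f\) is strictly increasing and \(f(s)/s\) is strictly decreasing. So \(d\) is a metric whose triangle inequalities are strict on distinct points.

Let \(\vec u\) be \(1\) on the even vertices and \(-1\) on the odd ones. For \(j\le k\), the function \(d(x,-)^j\) is a polynomial of degree less than \(r\) in the coordinates, so \(D^{\odot j}\vec u=\vec0\). Hence the sum of \(d(x,y)^j\) over either parity class of \(y\) is a number \(c_j\) that depends neither on \(x\) nor on the class.

Within a class the nonzero distances are \(\alpha_i=f(2i)\), for \(1\le i\le k\). The map
\[(\alpha_1,\dots,\alpha_k)\mapsto\Bigl(\sum_i\tbinom{r}{2i}\alpha_i^j\Bigr)_{j=1}^k\]
has invertible Jacobian at this point, because the \(\alpha_i\) are distinct. For small \(\varepsilon>0\) we may therefore perturb the \(\alpha_i\) within the even class so that these sums become \((c_1,\dots,c_{k-1},c_k+\varepsilon)\), and within the odd class so that they become \((c_1,\dots,c_{k-1},c_k-\varepsilon)\). The result is still a metric.

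Its distance matrix satisfies \(D^{\odot j}\vec u=\vec 0\) for \(j<k\) and \(D^{\odot k}\vec u=\varepsilon\one\), so \(\one\in R_k\). It also satisfies \(D^{\odot j}\one=2c_j\one\) for \(j<k\), so every vector in \(R_{k-1}\) has mass zero. Thus \(\one\notin R_{k-1}\).
\end{proof}

\subsection{Regular spaces and a formula for the microscopic weighting}

For \(k\ge1\) put
\[N_k=\bigcap_{0\le j<k}\ker(D^{\odot j}),\]
and let \(\Pi_k\) be the orthogonal projection onto \(N_k\). Thus \(N_1\) is the space of mass-zero vectors. We have \(N_n=0\). Indeed, for each \(i\) there is a polynomial \(P\) of degree less than \(n\) with \(P(0)=1\) and \(P(D_{ij})=0\) for \(j\ne i\), and if \(\vec u\in N_n\) then \(u_i=\sum_jP(D_{ij})u_j=0\).

\begin{definition}
The space \(X\) is \textbf{regular} if, for all \(k\ge2\) and \(\vec u\in N_k\), the equation \(\Pi_kD^{\odot k}\vec u=\vec0\) implies \(D^{\odot k}\vec u=\vec0\).
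\end{definition}

In the next statement, \(\dagger\) denotes the Moore--Penrose pseudoinverse.

\begin{theorem}\label{thm:regular}
A regular space admits a microscopic weighting if and only if \(\con(D)\ne\infty\). If so, then \(\micro=\vec v_{n-1}\), where \(\vec v_1\) is any gauging for \(D\) and
\[\vec v_k=\vec v_{k-1}-(\Pi_kD^{\odot k}\Pi_k)^\dagger\,\Pi_k D^{\odot k}\vec v_{k-1}\qquad(k\ge2).\]
\end{theorem}

\begin{proof}
For \(\vec u\in N_k\) the sequence \(\vec u,\vec0,\dots,\vec0\) is a chain of length \(k\). So the space \(S=\sum_{k=1}^{n-1}D^{\odot k}N_k\) is contained in \(R\). Suppose that
\[\sum_{k=1}^{l}D^{\odot k}\vec u_k=c\one,\qquad\vec u_k\in N_k.\]
If \(l\ge2\), applying \(\Pi_l\) gives \(\Pi_lD^{\odot l}\vec u_l=\vec0\), and so \(D^{\odot l}\vec u_l=\vec 0\). By descending induction every term with \(k\ge2\) vanishes, leaving \(D\vec u_1=c\one\).

Taking \(c=0\) shows that the sum defining \(S\) is direct. Its dimension is therefore \(\sum_k(\dim N_k-\dim N_{k+1})=n-1\), so \(S=R\). Taking \(c=1\) shows that \(\one\in R\) if and only if \(\con(D)=\infty\). The first claim now follows from Theorem~\ref{thm:criterion}.

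For the formula, we show by induction that \(\vec v_k\) has mass one and satisfies \(\Pi_jD^{\odot j}\vec v_k=\vec0\) for \(1\le j\le k\). For \(k=1\) this is the definition of a gauging. Since \(\vec v_k-\vec v_{k-1}\in N_k\), step \(k\) preserves the mass and the equations with \(j<k\). By regularity, the image of \(\Pi_kD^{\odot k}\Pi_k\) is the orthogonal complement of \(N_{k+1}\) in \(N_k\). This contains \(\Pi_kD^{\odot k}\vec v_{k-1}\), so the equation with \(j=k\) holds too. Thus \(\vec v_{n-1}\) has mass one and is orthogonal to \(R\).
\end{proof}

\begin{remark}
Under \eqref{eq:RW} we have \(\one\in\im(D)\), so \(N_2=\ker(D)\), \(N_3=0\), and \(X\) is regular. Taking \(\vec v_1=\con(D)D^\dagger\one\), the vector \(\vec v_2\) is the expression in \cite[Theorem~3.7]{RW}. So that theorem is a special case of Theorem~\ref{thm:regular}.
\end{remark}

\begin{example}
The space \(P(a,b)\) of \cite[Example~2.12]{RW} has three points at mutual distance \(a\), two further points at distance \(b\), and all other distances equal to \(1\). Suppose \(ab=3\) and \(a\ne3/2\). Then \(\ker(D)\) is spanned by \((1,1,1,-a,-a)^\T\), which has mass \(3-2a\neq0\). So \(\con(D)=0\) and \(N_2=0\), and Theorem~\ref{thm:regular} gives \(\micro=(3-2a)^{-1}(1,1,1,-a,-a)^\T\). This explains a limit found by computer algebra in \cite[Example~3.10]{RW}.
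\end{example}

\section{The microscopic weighting on a finite space of negative type}\label{sec:negative}

Recall that \(X\) is of \textbf{negative type} if \(\vec u^\T D\vec u\le0\) for all mass-zero \(\vec u\), and of \textbf{strictly negative type} if in addition equality forces \(\vec u=\vec0\). An infinite space has either property if all its finite subsets do. We show that in negative type there are no obstructions beyond the first.

\begin{theorem}\label{thm:negative}
For a finite metric space \(X\) of negative type, the following are equivalent.
\begin{enumerate}
\item \(X\) admits a microscopic weighting.
\item \(X\) has the one-point property.
\item \(\con(D)\ne\infty\).
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume \(n\geq2\). Since \(\micro\) has mass one, (1) implies (2). The function \(\mu_X\) is meromorphic at \(0\), so (2) makes it analytic there with value \(1\). Then \(\con(D)=M(X)\) is finite by \eqref{eq:pendyala}.

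Assume (3), let \(\vec v\) be a gauging, and put \(G=\con(D)\one\one^\T-D\). Then \(G\vec v=\vec0\), and \(\vec u^\T G\vec u\ge0\) for mass-zero \(\vec u\). So \(G\) is positive semi-definite, and by the Schur product theorem so is each \(G^{\odot k}\). For \(\vec u\in N_k\), the binomial theorem gives \(G^{\odot k}\vec u=(-1)^kD^{\odot k}\vec u\). If \(\Pi_kD^{\odot k}\vec u=\vec0\), then \(\vec u^\T G^{\odot k}\vec u=0\), and hence \(G^{\odot k}\vec u=\vec0\). Thus \(X\) is regular, and Theorem~\ref{thm:regular} gives (1).
\end{proof}

\begin{example}
Every finite subset of \(L_1\) admits a microscopic weighting. Its metric has the form \(\frac12\sum_i\lambda_i(1-\sigma_i(x)\sigma_i(y))\), with \(\lambda_i\ge0\) and \(\sigma_i\colon X\to\{\pm1\}\), so \(M(X)\le\frac12\sum_i\lambda_i\). Condition \eqref{eq:RW} often fails here. For instance, if \(\{0,1\}^3\subseteq X\subset\ell_1^3\), the alternating vector on the cube lies in \(N_3\).
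\end{example}

\begin{remark}
The implication from (3) to (1) can also be derived from Schaback's theorem \cite{Schaback} that Gaussian interpolants on a finite set converge in the flat limit. Under the Schoenberg embedding \(Z(t)\) is a Gaussian kernel matrix, and up to a factor tending to \(1\), the entries of \(\vec w(t)\) are the values of the Lagrange basis at the circumcentre.
\end{remark}

\section{Microscopic weightings on compact metric spaces}\label{sec:compact}

From now on \(Y\) is a compact metric space of negative type. After fixing definitions we state the existence theorem, verify its hypotheses in four families of spaces, and show that strictly negative type is not an adequate hypothesis.

\subsection{Defining the microscopic weighting}

Let \(\FM(Y)\) be the space of finitely supported signed measures on \(Y\), and write \(\nu(f)=\int f\dd\nu\). For a symmetric kernel \(k\colon Y\times Y\to\R\), put
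\[k[\nu,\nu']=\iint k\dd\nu\dd\nu',\qquad k[\nu]=k[\nu,\nu].\]
Thus \(I(\nu)=d[\nu]\). Write \(k\preceq l\) if \(k[\nu]\le l[\nu]\) for all \(\nu\in\FM(Y)\). Products and powers of kernels are pointwise. The Schur product theorem, applied to \((K+k)(L\pm l)+(K-k)(L\mp l)\), shows that
\begin{equation}\label{eq:schur}
\pm k\preceq K\ \text{ and }\ \pm l\preceq L\quad\Longrightarrow\quad\pm kl\preceq KL.
\end{equation}

We recall Meckes' framework \cite[\S\S3--4]{MeckesCapacities}. For \(t>0\), the kernel \(Z_t=e^{-td}\) defines an inner product on \(\FM(Y)\), with norm \(\|{-}\|_t\) and completion \(\W_t(Y)\). The dual of \(\W_t(Y)\) is the space \(\HH_t\) of functions \(f\) on \(Y\) for which
\[|f|_t=\sup\{|\nu(f)|\mid\nu\in\FM(Y),\ \|\nu\|_t\le1\}\]
is finite. A \textbf{weighting} at scale \(t\) is an element \(w_t\in\W_t(Y)\) with \(Z_t[w_t,\nu]=\nu(1)\) for all \(\nu\in\FM(Y)\). It exists if and only if \(1\in\HH_t\). It is then unique, and
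\[\mu_Y(t)=Z_t[w_t]=w_t(1)=|1|_t^2.\]

\begin{definition}\label{def:compact}
The space \(Y\) \textbf{admits a microscopic weighting} if the norms \(\|{-}\|_t\) are all equivalent, so that they have a common completion \(\W(Y)\), and the weightings \(w_t\) exist and converge weakly in \(\W(Y)\) as \(t\to0\). The limit is denoted \(\hw\).
\end{definition}

For finite spaces this is the earlier definition. For \(Y\subset\R^m\), the Fourier transform of \(e^{-t|x|}\) is a multiple of \(t(t^2+|\xi|^2)^{-(m+1)/2}\). So the norms are automatically equivalent, and \(\W(Y)\) is a closed subspace of the Bessel potential space \(H^{-(m+1)/2}\), consisting of distributions supported in \(Y\). In this case Definition~\ref{def:compact} agrees with \cite[Definition~6.8]{RW}.

\subsection{An existence theorem}

\begin{definition}
A space of negative type is of \textbf{uniformly negative type} if there is \(C\ge0\) such that
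\begin{equation}\label{eq:uniform}
d^2[u]\le-C\,d[u]\qquad\text{for all mass-zero }u\in\FM(Y).
\end{equation}
\end{definition}

The property passes to subspaces. It holds for finite spaces of strictly negative type, since there \(-d\) is positive definite on a finite-dimensional space of mass-zero measures.

\begin{theorem}\label{thm:compact}
A compact space \(Y\) of uniformly negative type admits a microscopic weighting if and only if \(M=M(Y)\) is finite. In that case the forms \(d\) and \(d^2\) extend continuously to \(\W(Y)\), and the following hold.
\begin{enumerate}
\item For small \(t>0\), the weighting \(w_t\) is the sum of a norm-convergent power series in \(t\). In particular \(\|w_t-\hw\|_1=O(t)\).
\item We have \(\hw(1)=1\) and \(\hw(d(y,-))=M\) for every \(y\in Y\).
\item There is an equivalent norm on \(\W(Y)\) such that every \(\nu\in\W(Y)\) of mass one satisfies \(I(\nu)=M-\|\nu-\hw\|^2\). So \(\hw\) is the unique energy maximizer of mass one, and every energy-maximizing sequence of measures converges to it in norm.
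\item The magnitude function extends analytically across \(0\), with
\[\mu_Y(t)=1+Mt+\bigl(M^2-\tfrac12d^2[\hw]\bigr)t^2+O(t^3).\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. Its main point is that \eqref{eq:uniform} lets the single kernel \(1+M-d\) dominate all powers of \(M-d\). In the inner product given by that kernel, the first two Taylor coefficients of \(e^{tM}Z_t\) are complementary orthogonal projections, and the weighting equation can be solved by a Neumann series.

\begin{example}
For the unit ball \(B^3\), the microscopic weighting sends \(f\) to the mean of \(f+\partial f/\partial\vec n\) over the unit sphere \cite[Proposition~6.10]{RW}. Here \(M=2\) and \(d^2[\hw]=2\hw(|x|^2)=6\). So part (4) gives \(1+2t+t^2+O(t^3)\), in agreement with the known magnitude function \(1+2t+t^2+t^3/6\) \cite{BC}. Parts (2) and (3) are general forms of what is observed for \(B^3\) in \cite[Theorems~6.11 and~6.12]{RW}.
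\end{example}

\subsection{Spaces of uniformly negative type}

In two of our four families we verify the hypotheses by comparing \(d\) with an auxiliary kernel.

\begin{lemma}\label{lem:algebra}
Let \(K\succeq0\) be a kernel on \(Y\). Suppose that, for some \(C>0\), we have \(K^2\preceq CK\) and \(K[u]\le-Cd[u]\) for all mass-zero \(u\). Let \(\A\) be the space of kernels \(k\) such that \(\pm k\preceq cK\) for some \(c\).
\begin{enumerate}
\item If \(k\in\A\) and \(\Phi\) is a real entire function with \(\Phi(0)=0\), then \(\Phi(k)\in\A\).
\item If \(d\in\A\), then \(Y\) is of uniformly negative type and \(M(Y)<\infty\).
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:schur} and induction, \(\pm k^j\preceq c^jC^{j-1}K\) for \(j\ge1\), which gives (1). If \(d\in\A\) then \(d^2\in\A\), and \eqref{eq:uniform} follows. Fix \(o\in Y\). By polarization, every mass-zero \(u\) satisfies
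\[I(\delta_o+u)=2d[\delta_o,u]+d[u]\le2cK[\delta_o]^{1/2}K[u]^{1/2}-K[u]/C,\]
and the right-hand side is bounded above independently of \(u\).
\end{proof}

\begin{theorem}\label{thm:classes}
Let \(Y\) be a compact subset of Euclidean space, of real hyperbolic space, of a real tree of finite total length, or of \(\ell_p^m\) with \(1<p<2\). Then \(Y\) is of uniformly negative type and \(M(Y)<\infty\). Hence \(Y\) admits a microscopic weighting.
\end{theorem}

\begin{proof}
\emph{Euclidean space.} Let \(Y\subset\R^m\). For mass-zero \(u\) we have \(d^2[u]=-2|\int x\dd u|^2\le0\), so \eqref{eq:uniform} holds with \(C=0\). Finiteness of \(M(Y)\) goes back to Alexander and Stolarsky \cite{AS}; we give a standard argument that will be used again.

For \(\theta\in S^{m-1}\), let \([a(\theta),b(\theta)]\) be the smallest interval containing \(\langle x,\theta\rangle\) for all \(x\in Y\). Let \(\sigma_{\theta,s}(x)\) be \(1\) if \(\langle x,\theta\rangle\le s\) and \(-1\) otherwise. Normalize the invariant measure on the sphere so that \(\int|\langle x,\theta\rangle|\dd\theta=|x|\), and let \(\lambda\) be the measure \(\mathrm{d}s\dd\theta\) on \(\{(\theta,s)\mid a(\theta)\le s\le b(\theta)\}\). Write \(|\lambda|\) for its total mass. Then \(d(x,y)=\frac12\int(1-\sigma_{\theta,s}(x)\sigma_{\theta,s}(y))\dd\lambda\), so
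\begin{equation}\label{eq:crofton}
d[\nu]=\tfrac12|\lambda|\,\nu(1)^2-\tfrac12\int\nu(\sigma_{\theta,s})^2\dd\lambda.
\end{equation}
Thus \(Y\) is of negative type and \(M(Y)\le\frac12|\lambda|\).

\emph{Hyperbolic space.} Use the Klein model in the open unit ball of \(\R^m\), and write \(d_E\) for the Euclidean distance. The hyperbolic Crofton formula \cite{Santalo} says that \eqref{eq:crofton} holds with \(\lambda\) multiplied by the density \((1-s^2)^{-(m+1)/2}\). The density is bounded on the relevant set, so \(M(Y)<\infty\). It is at least \(1\), so for mass-zero \(u\), with Fourier transform \(\mathcal Fu\),
\[-d[u]\ge-d_E[u]=c_m\int|\mathcal Fu|^2|\xi|^{-m-1}\dd\xi\ge c_m\int|\mathcal Fu|^2(1+|\xi|)^{-m-1}\dd\xi.\]
Here we used \(|x|=c_m\int(1-\cos\langle x,\xi\rangle)|\xi|^{-m-1}\dd\xi\). The squared hyperbolic distance is smooth, so it agrees on \(Y\times Y\) with some \(k\in C_c^\infty(\R^{2m})\). Since \(\mathcal Fk\) decays rapidly, Fourier inversion and the Cauchy--Schwarz inequality bound \(|k[u]|\) by a constant times the last integral. This proves \eqref{eq:uniform}.

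\emph{Trees.} Let the tree have total length \(L\), fix a root \(o\), and put \(h=d(o,-)\). Let \(\chi_z(x)\) be \(1\) if \(z\in[o,x]\) and \(0\) otherwise, and define \(g(x,y)=\int\chi_z(x)\chi_z(y)\dd z\), using length measure. Then
\[d(x,y)=h(x)+h(y)-2g(x,y),\qquad g(x,y)^2=\int2h(z)\chi_z(x)\chi_z(y)\dd z.\]
So \(g^2\preceq2Lg\), and \(g[u]=-\frac12d[u]\) for mass-zero \(u\). Since \(h=\int\chi_z\dd z\), we also have \(\nu(h)^2\le Lg[\nu]\), whence \(|d[\nu]|\le\nu(1)^2+(L+2)g[\nu]\). Lemma~\ref{lem:algebra} now applies with \(K=1+g\).

\emph{The spaces \(\ell_p^m\).} Put \(\rho=d^p=\sum_i|x_i-y_i|^p\) and \(\alpha=1/p\). The kernels \(e^{-s\rho}\) are positive semi-definite, and
\[d=c_\alpha\int_0^\infty(1-e^{-s\rho})s^{-1-\alpha}\dd s\]
with \(c_\alpha>0\). Let \(\kappa(s)=s^{-1-\alpha}\) for \(s\ge1\) and \(\kappa(s)=0\) otherwise, and put \(K=\int e^{-s\rho}\kappa(s)\dd s\). Then \(c_\alpha K[u]\le-d[u]\) for mass-zero \(u\). Splitting the convolution integral at its midpoint gives \(\kappa*\kappa\le2^{2+\alpha}\alpha^{-1}\kappa\), so \(K^2\preceq 2^{2+\alpha}\alpha^{-1}K\). Moreover
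\[d=c_\alpha\bigl(\alpha^{-1}-K+\Phi(\rho)\bigr),\qquad\Phi(z)=\int_0^1(1-e^{-sz})s^{-1-\alpha}\dd s,\]
where \(\Phi\) is entire and \(\Phi(0)=0\). By Lemma~\ref{lem:algebra} it suffices to prove that \(1,\rho\in\A\).

The Fourier transform of \(e^{-|x|^p}\) on \(\R\) is continuous, strictly positive, and asymptotic to a positive multiple of \(|\xi|^{-1-p}\) \cite[Chapter~2]{Koldobsky}. So that of \(e^{-s|x|^p}\) is at least \(c(1+|\xi|)^{-1-p}\), uniformly for \(1\le s\le2\). Let \(J\) be a bounded interval containing all coordinates of points of \(Y\), and let \(\chi\in C_c^\infty(\R)\) be even and equal to \(1\) on \(J-J\). The Fourier transforms of \(\chi\) and of \(\chi|x|^p\) are \(O((1+|\xi|)^{-1-p})\), the latter because \(|x|^p\) is homogeneous of degree \(p\) and smooth away from \(0\). Hence, as kernels on \(J\),
\[1\preceq C'e^{-s|x-y|^p}\quad\text{and}\quad\pm|x-y|^p\preceq C'e^{-s|x-y|^p}\qquad(1\le s\le2).\]
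Multiplying over the coordinates by \eqref{eq:schur} gives \(1\preceq C''e^{-s\rho}\) and \(\pm\rho\preceq C''e^{-s\rho}\) on \(Y\). Integrating against \(\kappa\) over \([1,2]\) shows that \(1,\rho\in\A\).
\end{proof}

\subsection{A compact space of strictly negative type with no microscopic weighting}

Theorem~\ref{thm:classes} fails for \(p=1\). The example uses paths of alternately horizontal and vertical steps, known in approximation theory as lightning bolts \cite{MO}. We will need the identity
\begin{equation}\label{eq:parts}
\varphi(x)-\tfrac12\bigl(\varphi(a)+\varphi(b)\bigr)=-\tfrac12\int_a^b\varphi'(s)\sigma_s(x)\dd s\qquad(a\le x\le b)
\end{equation}
for smooth \(\varphi\), where \(\sigma_s(x)\) is \(1\) if \(x\le s\) and \(-1\) otherwise.

\begin{theorem}\label{thm:spiral}
There is a countable compact set \(Y\subset\ell_1^2\), of strictly negative type and with \(M(Y)=2\), whose weightings do not converge as distributions when \(t\to0\). In particular, \(Y\) admits no microscopic weighting.
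\end{theorem}

\begin{proof}
For \(k\ge0\) let \(r_k=(\log(k+e))^{-1/2}\), and let \(s_k=\pm r_k\), with signs \(+,+,-,-\) repeating. Thus \(s_0=1\) and \(s_ks_{k+1}=(-1)^kr_kr_{k+1}\). Put \(p_k=(s_k,s_{k+1})\) and \(q_k=(s_{k+1},s_k)\), and let
\[Y=\{p_k,q_k\mid k\ge0\}\cup\{(0,0),(-1,-1)\}.\]
The kernel \(G=2-d\) satisfies
\[G[\nu]=\tfrac12\sum_{i=1}^2\int_{-1}^1\nu\bigl(\sigma_s(x_i)\bigr)^2\dd s\ge0.\]
For even \(N\), both marginals of the mass-one measure
\[\nu_N=\tfrac12\Bigl(\delta_{(-1,-1)}+\delta_{(0,0)}+\sum_{k<N}(-1)^k(\delta_{p_k}+\delta_{q_k})\Bigr)\]
equal \(\frac12(\delta_{-1}+\delta_1+\delta_0-\delta_{s_N})\). So \(G[\nu_N]=r_N\to0\), and \(M(Y)=2\).

For smooth \(\varphi\) and \(i\in\{1,2\}\), put
\[L(\nu)=\nu\bigl(\varphi(x_i)\bigr)-\tfrac12\bigl(\varphi(-1)+\varphi(1)\bigr)\nu(1).\]
By \eqref{eq:parts}, there is \(c_\varphi>0\) with \(c_\varphi L(\nu)^2\le G[\nu]\). Taking \(\varphi\) to be a narrow bump at \(-1\) or at some \(s_k\), we see that the functionals \(L\) include
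\begin{equation}\label{eq:atoms}
\begin{gathered}
\nu\{(-1,-1)\}-\tfrac12\nu(1),\qquad\nu\{p_0\}-\tfrac12\nu(1),\qquad\nu\{q_0\}-\tfrac12\nu(1),\\
\nu\{p_{k+1}\}+\nu\{q_k\},\qquad\nu\{q_{k+1}\}+\nu\{p_k\}\qquad(k\ge0).
\end{gathered}
\end{equation}
If \(\nu\in\FM(Y)\) has mass zero and \(d[\nu]=0\), these all vanish, and so \(\nu=0\). Thus \(Y\) is of strictly negative type.

The Fourier transform of \(e^{-t(|x_1|+|x_2|)}\) is \(\prod_i2t/(t^2+\xi_i^2)\). So the norms \(\|{-}\|_t\) are equivalent, and \(\W(Y)\) embeds continuously in the distributions supported in \(Y\). Near an isolated point of \(Y\), each element of \(\W(Y)\) is a multiple of the point mass, being a limit of such multiples. By the Schur product theorem \(e^{2t}Z_t=e^{tG}\succeq1+tG\), so
\[\nu(1)^2+tc_\varphi L(\nu)^2\le e^{2t}Z_t[\nu].\]
Hence \(w_t\) exists. The inequality extends to \(\W(Y)\), and at \(\nu=w_t\) it gives
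\[c_\varphi L(w_t)^2\le\mu_Y(t)\,\frac{e^{2t}-\mu_Y(t)}{t}.\]
The right-hand side tends to \(0\) by \eqref{eq:pendyala}. By \eqref{eq:atoms} and induction, the weights at \(p_k\) and \(q_k\) tend to \((-1)^k/2\), and the weight at \((-1,-1)\) tends to \(1/2\).

Suppose that \(w_t\) converges to a distribution \(w\), necessarily supported in \(Y\). The function \(f(x)=x_1x_2\exp(-1/(x_1^2+x_2^2))\) is smooth and vanishes to infinite order at the origin. Choose \(\chi\in C_c^\infty(\R^2)\) with \(0\le\chi\le1\) and \(\chi=1\) near the origin. Then \(f_j(x)=(1-\chi(jx))f(x)\) converges to \(f\) in \(C^\infty\), so \(w(f_j)\to w(f)\). Each \(f_j\) is nonzero at only finitely many points of \(Y\), so
\[w(f_j)=\tfrac12f_j(-1,-1)+\tfrac12\sum_k(-1)^k\bigl(f_j(p_k)+f_j(q_k)\bigr).\]
Every term is nonnegative. Fatou's lemma therefore gives
\[w(f)\ge\sum_{k\geq 0}r_kr_{k+1}\exp\Bigl(\frac{-1}{r_k^2+r_{k+1}^2}\Bigr)\ge\sum_{k\ge1}\frac{1}{\sqrt{k+e}\,\log(k+e)}=\infty,\]
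a contradiction.
\end{proof}

\begin{remark}
Uniformly negative type is sufficient for the equivalence in Theorem~\ref{thm:compact}, but Theorem~\ref{thm:negative} shows that it is not necessary. We do not have a criterion covering all compact spaces of negative type.
\end{remark}

\section{Interpreting the microscopic weighting in Euclidean space}\label{sec:euclidean}

Roff and Willerton note that the microscopic weighting of \(B^3\) lives on the boundary sphere, and they relate its energy to a conjecture of Meckes. In this section we determine how far each of these features of the ball extends.

\subsection{Microscopic weightings and the boundary}

The answer depends on the parity of the dimension. The odd case uses the locality that underlies the work of Barcel\'o and Carbery \cite{BC}. The even case adapts Riesz's inversion argument for the uniqueness of potentials \cite{Riesz}.

\begin{theorem}
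Let \(Y\subset\R^m\) be compact. If \(m\) is odd, then \(\hw\) is supported on the boundary of \(Y\). If \(m\) is even, then the support of \(\hw\) contains every interior point of \(Y\).
\end{theorem}

\begin{proof}
Choose \(\nu_j\in\FM(Y)\) converging to \(\hw\). By Theorem~\ref{thm:compact}, the potentials \(y\mapsto d[\nu_j,\delta_y]\) converge uniformly on \(Y\) to \(M(Y)\). So the distribution \(U=|\cdot|*\hw\) is constant on the interior of \(Y\). If \(m\) is odd, then \(\Delta^{(m+1)/2}|x|\) is a nonzero multiple of \(\delta_0\). Hence \(\hw\) is a multiple of \(\Delta^{(m+1)/2}U\), and vanishes on the interior.

Let \(m\) be even, and suppose that \(\hw\) vanishes near an interior point, which we take to be \(0\). For \(x\) near \(0\) we may differentiate \(U(x)=\hw(|y-x|)\) under the pairing, where \(\hw\) acts in the variable \(y\). We have \(\Delta|x|^a=a(a+m-2)|x|^{a-2}\), and the coefficient is nonzero for odd \(a\). This gives the case \(\beta=0\) of
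\[\hw\bigl((y-x)^\beta|y-x|^{-1-2j}\bigr)=0\qquad\text{for all multi-indices \(\beta\) and integers }j\ge|\beta|.\]
The general case follows by induction on \(|\beta|\), differentiating once in \(x\) at each step. Taking \(x=0\) and \(j=|\beta|\), we find that \(\hw\bigl(|y|^{-1}P(y/|y|^2)\bigr)=0\) for every polynomial \(P\). Polynomials are dense in \(C^\infty(\R^m\setminus\{0\})\), so we may let \(P(z)\) tend to \(1/|z|\). This gives \(\hw(1)=0\), whereas \(\hw\) has mass one.
\end{proof}

\subsection{Maximal energy and the first intrinsic volume}

Meckes \cite[Conjecture~5]{MeckesIntrinsic} conjectured that \(\mu_Y'(0)=\frac12V_1(Y)\) for every compact convex \(Y\subset\R^m\), where \(V_1\) is the first intrinsic volume. The inequality \(M(Y)\le\frac12V_1(Y)\) is attributed to him in \cite[Remark~6.4]{RW}; for the planar case see also Finch \cite{Finch}. The maximal energy was computed for balls by Hinrichs, Nickolas and Wolf \cite{HNW}, and for ellipsoids by Carando, Galicer and Pinasco \cite{CGP}. What we add is that there are no other cases of equality.

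\begin{prop}
A compact convex set \(Y\subset\R^m\) satisfies \(\mu_Y'(0)=\frac12V_1(Y)\) if and only if it is an ellipsoid in its affine hull.
\end{prop}

\begin{proof}
The case of a point is trivial, and otherwise we may assume that \(Y\) has interior. In \eqref{eq:crofton} we have \(|\lambda|=V_1(Y)\), by the mean width formula. So by \eqref{eq:pendyala}, equality holds if and only if there are mass-one measures \(\nu_j\in\FM(Y)\) with
\begin{equation}\label{eq:defect}
\int\nu_j(\sigma_{\theta,s})^2\dd\lambda\to0.
\end{equation}
This condition is invariant under invertible affine maps, which change the measure on hyperplanes by a bounded density. It holds for the unit ball, because \(M(B^m)=\sqrt\pi\,\Gamma(\frac{m+1}2)/\Gamma(\frac m2)\) \cite[Theorem~2.1]{HNW}, and this number is \(\frac12V_1(B^m)\). So it holds for ellipsoids.

Conversely, assume \eqref{eq:defect}. By \eqref{eq:parts}, for each \(k\) the functions \(\theta\mapsto\nu_j(\langle-,\theta\rangle^k)\) converge in \(L^2(S^{m-1})\) to \(\frac12(a^k+b^k)\). They belong to the finite-dimensional space of forms of degree \(k\), so the limit does too. The case \(k=1\) lets us translate \(Y\) so that \(a=-b\). The case \(k=2\) then says that the square of the support function \(b\) is a quadratic form. Hence \(Y\) is an ellipsoid.
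\end{proof}

\section{Proof of the existence theorem for compact spaces}\label{sec:proof}

We prove the two directions of Theorem~\ref{thm:compact} in turn. Fix a point \(o\in Y\).

\subsection{Finite maximal energy is sufficient}

Assume \eqref{eq:uniform} and \(M<\infty\), and put \(G=M-d\) and \(H=1+G\). Then \(G\succeq0\): for measures of mass zero this is negative type, and for the others it is the definition of \(M\). We start from the expansion
\begin{equation}\label{eq:expansion}
e^{tM}Z_t=\sum_{k\ge0}\frac{t^k}{k!}G^k
\end{equation}
into positive semi-definite kernels. Pendyala uses this expansion, obtained from a spherical embedding of Nickolas and Wolf, to bound \(Z_t\) from below in the proof of \eqref{eq:pendyala}. We need upper bounds as well.

\begin{lemma}\label{lem:powers}
There is \(B\ge1\) such that \(0\preceq G^k\preceq B^kH\) for all \(k\ge0\).
\end{lemma}

\begin{proof}
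For mass-zero \(u\), we have \(G^2[u]=-2Md[u]+d^2[u]\le(2M+C)G[u]\). Write a general \(\nu\in\FM(Y)\) as \(s\delta_o+u\), with \(s=\nu(1)\). The triangle inequalities for the seminorms defined by \(G^2\) and \(G\) give
\[G^2[\nu]^{1/2}\le|s|M+(2M+C)^{1/2}\bigl(G[\nu]^{1/2}+|s|M^{1/2}\bigr).\]
Since \(H[\nu]=s^2+G[\nu]\), the kernel \(G^2\) is dominated by a multiple of \(H\). So \(H^2=1+2G+G^2\preceq BH\) for some \(B\ge1\). By \eqref{eq:schur} and induction, \(0\preceq G^k\preceq H^k\preceq B^{k-1}H\) for \(k\ge1\). The case \(k=0\) is clear.
\end{proof}

By the lemma and \eqref{eq:expansion},
\[\min\{1,t\}\,H\preceq e^{tM}Z_t\preceq e^{tB}H\qquad(t>0).\]
So \(H\) defines an inner product \(\langle-,-\rangle\) on \(\FM(Y)\), whose norm \(\|{-}\|\) is equivalent to every \(\|{-}\|_t\). We use this inner product on the common completion \(\W(Y)\). Each \(G^k\) is represented by a positive operator \(T_k\) with \(\|T_k\|\le B^k\), and \(T_0+T_1=\id\). In particular the forms \(d\) and \(d^2\) are bounded.

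The mass functional is bounded, so the weightings \(w_t\) exist. Let \(v\in\W(Y)\) represent that functional: \(\langle v,\nu\rangle=\nu(1)\). Then
\[\|v\|^{-2}=\inf\{H[\nu]\mid\nu\in\FM(Y),\ \nu(1)=1\}=1+M-M=1.\]
So \(v\) is a unit vector of mass one. Since \(\langle T_0\nu,\nu\rangle=\langle v,\nu\rangle^2\), the operator \(T_0\) is the orthogonal projection \(P\) onto \(\R v\), and \(T_1\) is the complementary projection \(Q\).

Put \(E(t)=\sum_{k\ge2}t^{k-2}T_k/k!\), a series that converges in operator norm for all \(t\). The equation defining \(w_t\) reads
\begin{equation}\label{eq:weight}
\bigl(P+tQ+t^2E(t)\bigr)w_t=e^{tM}v.
\end{equation}
Applying \(P+t^{-1}Q\) gives
\[\bigl(\id+(t^2P+tQ)E(t)\bigr)w_t=e^{tM}v.\]
The operator on the left is analytic in \(t\) and equals the identity at \(t=0\). By the Neumann series it has an analytic inverse near \(0\). Thus \(w_t\) is given by a convergent power series with constant term \(v\). This proves that \(\hw=v\) exists, and proves part (1).

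Since \(Q\hw=0\), we have \(G[\hw,\delta_y]=0\) for all \(y\), which is part (2). If \(\nu\) has mass one, then \(P\nu=\hw\), so
\[M-I(\nu)=G[\nu]=\|Q\nu\|^2=\|\nu-\hw\|^2.\]
This applies to signed Borel measures too: the map \(y\mapsto\delta_y\) is continuous, so such a measure \(\nu\) defines an element \(\int\delta_y\dd\nu(y)\) of \(\W(Y)\) with the same mass and energy. This proves part (3).

Finally, \(\mu_Y(t)=\langle\hw,w_t\rangle\) is analytic at \(0\). Pairing \eqref{eq:weight} with \(\hw\) gives
\[\mu_Y(t)=e^{tM}-\tfrac12t^2G^2[\hw]+O(t^3).\]
As \(G^2[\hw]=M^2-2Md[\hw]+d^2[\hw]=d^2[\hw]-M^2\), part (4) follows. \qed

\subsection{Finite maximal energy is necessary}

This direction does not need \eqref{eq:uniform}. We use two standard facts about one-parameter semigroups of bounded operators on a Banach space \cite[Theorems~I.5.8 and~I.3.7]{EN}. A weakly continuous semigroup is strongly continuous, and a norm-continuous semigroup has the form \(e^{tA}\) with \(A\) bounded.

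\begin{prop}
If a compact space \(Y\) of negative type admits a microscopic weighting, then \(M(Y)<\infty\).
\end{prop}

\begin{proof}
The spaces \(\HH_t\) are a single space \(\HH\) with equivalent norms, and \(1\in\HH\). The inequality \(|f|_t\le c\) says that \(f(x)f(y)\preceq c^2Z_t\). So \eqref{eq:schur} gives
\begin{equation}\label{eq:product}
|fg|_{s+t}\le|f|_s\,|g|_t.
\end{equation}
Taking \(s=t=1\) yields a constant \(C_0\) with \(|fg|_1\le C_0|f|_1|g|_1\). Taking \(f=g=1\) yields \(\mu_Y(s+t)\le\mu_Y(s)\mu_Y(t)\). Since \(\mu_Y(t)=w_t(1)\) converges as \(t\to0\), it follows that \(\mu_Y\) is bounded on \((0,1]\).

Let \(e_t=e^{-td(o,-)}\), and let \(S_t\) be multiplication by \(e_t\) on \(\HH\). We have \(|e_t|_t=1\), so \eqref{eq:product} gives \(|e_t|_1\le\mu_Y(1-t)^{1/2}\) for \(0<t<1\). Hence the semigroup \((S_t)_{t\ge0}\) is bounded on bounded intervals. For \(f\in\HH\) and \(\nu\) in the dense subspace \(\FM(Y)\) of \(\W(Y)\), the function \(t\mapsto\nu(S_tf)\) is continuous. So the semigroup is weakly continuous, and therefore strongly continuous. In particular \(e_t=S_t1\to1\) in \(\HH\), and
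\[\|S_t-\id\|\le C_0|e_t-1|_1\to0.\]
The semigroup is thus norm-continuous, which gives \(|1-e_t|_1=O(t)\).

The weighting equation says that \(w_t(e_t)=1\), so \(\mu_Y(t)-1=w_t(1-e_t)\). The weakly convergent sequence \((w_{1/j})\) is bounded in norm. Hence \(j(\mu_Y(1/j)-1)\) is bounded, and \(M(Y)<\infty\) by \eqref{eq:pendyala}.
\end{proof}

This completes the proof of Theorem~\ref{thm:compact}.

\begin{thebibliography}{99}

\bibitem{AS} R. Alexander and K. B. Stolarsky, \emph{Extremal problems of distance geometry related to energy integrals}, Trans. Amer. Math. Soc. \textbf{193} (1974).

\bibitem{AHH} K. E. Avrachenkov, M. Haviv and P. G. Howlett, \emph{Inversion of analytic matrix functions that are singular at the origin}, SIAM J. Matrix Anal. Appl. \textbf{22} (2001).

\bibitem{BC} J. A. Barcel\'o and A. Carbery, \emph{On the magnitudes of compact sets in Euclidean spaces}, Amer. J. Math. \textbf{140} (2018).

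\bibitem{CGP} D. Carando, D. Galicer and D. Pinasco, \emph{Energy integrals and metric embedding theory}, Int. Math. Res. Not. (2015).

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{Finch} S. Finch, \emph{When positivity matters II: Reuleaux triangle}, arXiv:2612.01755.

\bibitem{GGL} H. Gimperlein, M. Goffeng and N. Louca, \emph{The magnitude and spectral geometry}, arXiv:2201.11363.

\bibitem{HNW} A. Hinrichs, P. Nickolas and R. Wolf, \emph{A note on the metric geometry of the unit ball}, Math. Z. \textbf{268} (2011).

\bibitem{Kamiyama} T. Kamiyama, \emph{Small-scale magnitude below one for cyclic two-chunk finite metric spaces}, arXiv:2606.00707.

\bibitem{Koldobsky} A. Koldobsky, \emph{Fourier analysis in convex geometry}, American Mathematical Society, 2005.

\bibitem{Leinster} T. Leinster, \emph{The magnitude of metric spaces}, Doc. Math. \textbf{18} (2013).

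\bibitem{MO} D. E. Marshall and A. G. O'Farrell, \emph{Approximation by a sum of two algebras. The lightning bolt principle}, J. Funct. Anal. \textbf{52} (1983).

\bibitem{MeckesCapacities} M. W. Meckes, \emph{Magnitude, diversity, capacities, and dimensions of metric spaces}, Potential Anal. \textbf{42} (2015).

\bibitem{MeckesIntrinsic} M. W. Meckes, \emph{On the magnitude and intrinsic volumes of a convex body in Euclidean space}, Mathematika \textbf{66} (2020).

\bibitem{Pendyala} V. S. Pendyala, \emph{Thirteen results in magnitude theory}, arXiv:2610.13958.

\bibitem{Riesz} M. Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) \textbf{9} (1938).

\bibitem{RW} E. Roff and S. Willerton, \emph{The microscopic weighting on a metric space}, arXiv:2607.05349, version of November 2, 2026.

\bibitem{Santalo} L. A. Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, 1976.

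\bibitem{Schaback} R. Schaback, \emph{Multivariate interpolation by polynomials and radial basis functions}, Constr. Approx. \textbf{21} (2005).

\end{thebibliography}

\end{document}
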